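\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ff}{{\sf f}}
\newcommand{\one}{\mathbf 1}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Optimal oracle inequalities for sparse support vector machines\\ with a reject option}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study support vector machines with a reject option built from $M$ bounded functions, under a restricted eigenvalue condition and a margin condition with exponent $\alpha$. Write $s$ for the sparsity and $L\asymp\log(Mn)$. For the $\ell_1$-penalized estimator, Wegkamp and Yuan proved an oracle inequality with leading constant $3$ and remainder of order $(sL/n)^{(1+\alpha)/(2+\alpha)}$, valid when $n\gtrsim s^{2+2/\alpha}L$. We show that no remainder is needed in this range, and that no tuning extends the range by more than a logarithm. We then construct an adaptive estimator that, at every sample size, has leading constant $1+\eps$ and remainder $(sL/n)^{(1+\alpha)/2}$. The remainder drops to $2^{-n}$ once $n\gtrsim s^{1+2/\alpha}L$. Lower bounds show that this rate and this threshold are optimal, logarithms included.
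\end{abstract}

\noindent\textit{Keywords:} adaptive prediction; chaining; classification with a reject option; minimax rates; oracle inequalities; sparsity.

\section{Introduction}

We observe independent copies $Z_i=(X_i,Y_i)$ of a pair $(X,Y)\in\mathcal X\times\{-1,1\}$ with law $P$, and put $\eta(x)=\PP\{Y=1\mid X=x\}$. Fix a rejection cost $0<d\le1/2$ and a threshold $\tau\in[d,1-d]$. A function $f$ predicts $\sgn f(x)$ if $|f(x)|>\tau$ and abstains otherwise. Its risk is
\[
R_\ell(f)=\PP\{Yf(X)<-\tau\}+d\,\PP\{|f(X)|\le\tau\}.
\]
Bartlett and Wegkamp \cite{BW} introduced the convex surrogate
\[
\phi(z)=(1-z)_++(a-1)(-z)_+,\qquad a=(1-d)/d,
\]
which is the hinge loss when $d=1/2$. Both $R_\ell$ and $R_\phi(f)=\EE\phi(Yf(X))$ are minimized by $f_0=\one\{\eta>1-d\}-\one\{\eta<d\}$, and by \cite{BW},
\[
\Delta R_\ell(f):=R_\ell(f)-R_\ell(f_0)\le\Delta(f):=R_\phi(f)-R_\phi(f_0).
\]

Let $f_1,\dots,f_M$ be known bounded functions, scaled so that $\|f_j\|_\infty\le1$. Put $\ff_\lambda=\sum_j\lambda_jf_j$, $\phi_\lambda(x,y)=\phi(y\ff_\lambda(x))$ and $\Delta(\lambda)=\Delta(\ff_\lambda)$. With $P_n$ the empirical measure of $Z_1,\dots,Z_n$, the $\ell_1$-regularized estimator is any
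\begin{equation}\label{lasso}
\hat\lambda\in\arg\min_{\lambda\in\RR^M}\{P_n\phi_\lambda+2r\|\lambda\|_1\}.
\end{equation}
Its analysis involves two quantities. The first is the margin $h=|\eta-d|\wedge|\eta-(1-d)|\le1/2$. The \emph{margin condition} with exponent $\alpha>0$ reads
\begin{equation}\label{margin}
\PP\{h(X)\le t\}\le At^\alpha\qquad\text{for all }t>0.
\end{equation}
The second is a restricted eigenvalue. With $\omega=\eta(1-\eta)$ and $I$ the support of $\theta\ne0$, let
\[
\kappa^2(\theta,c)=\inf_{u\neq0:\ \|u_{I^c}\|_1\le c\|u_I\|_1}\frac{\EE[\omega\ff_u^2(X)]}{\|u_I\|_2^2},
\qquad S_c(\theta)=\frac{|I|}{\kappa^2(\theta,c)}.
\]
We call $S_c(\theta)$ the effective sparsity. Note that $4\le S_1(\theta)\le S_7(\theta)$.

The main result of Wegkamp and Yuan \cite[Theorem 3.3]{WY} is as follows. Assume \eqref{margin}, let $S=S_7(\theta)$ and $\|\theta\|_1\le1/(2r)$, and let $r$ exceed a level of order $\{\log((M\vee n)/\delta)/n\}^{1/2}$ that depends on a parameter $p\ge1$. If $rS^{1+1/\alpha}$ is small enough,\footnote{The condition is printed in \cite{WY} with $\kappa^2$. The proof and the population version of the theorem use $\kappa^{-2}$.} then with probability at least $1-\delta$,
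\begin{equation}\label{WY}
\Delta(\hat\lambda)+\tfrac r2\|\hat\lambda-\theta\|_1\le3\Delta(\theta)+C\|\ff_\theta-f_0\|_\infty(r^2S)^{\frac{1+\alpha}{2+\alpha}}+n^{-p}.
\end{equation}
The same exponent appears in \cite{TG,W07}, where $\|\ff_\lambda\|_\infty$ is constrained, and it is optimal for aggregation without an eigenvalue condition \cite{Lecue}. Later work on Lipschitz losses \cite{ACL,CLL,Dedieu} assumes a Bernstein or growth condition at the risk minimizer. It obtains leading constant one, with remainders for $s$-sparse vectors at best of order $s\log(M/s)/n$. Rates faster than $1/n$ are known for plug-in rules \cite{AT} and kernel support vector machines \cite{CV}, under assumptions of a different kind.

We determine what the hypotheses of \eqref{WY} allow. Write $L\asymp\log(Mn/\delta)$. Section \ref{sec2} removes both remainder terms from \eqref{WY}, for the same estimator, and replaces $3$ by $1+O(rS^{1+1/\alpha})$. Section \ref{sec3} contains the main theorem. It gives one estimator, computed without knowledge of $\alpha$, $A$ or $S$, such that for every sample size
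\begin{equation}\label{informal}
\Delta(\hat f)\le(1+\eps)\Delta(\theta)+C_\eps b\Bigl(\frac{SL}{n}\Bigr)^{\frac{1+\alpha}2}\one\{n<C_\eps S^{1+2/\alpha}L\}+C2^{-n}.
\end{equation}
Here $b\le1\vee\|\ff_\theta\|_\infty$, and $b\le1$ when $n\ge C_\eps SL\log S$. The exponent $(1+\alpha)/2$ is larger than that of \eqref{WY} for every $\alpha>0$, and exceeds one when $\alpha>1$. Section \ref{sec4} shows that the rate and the threshold in \eqref{informal} are optimal, and that the estimator \eqref{lasso} misses the threshold by a factor of $S$, up to a logarithm. Unlike \eqref{lasso}, the new estimator is not a linear program. We do not know whether \eqref{informal} can be attained in polynomial time, and we do not claim that its dependence on $\eps$ or $b$ is optimal.

The empirical process bounds are in the appendices. They draw on Maurey's sampling method as used for restricted isometries \cite{RV,HR} and for the discretization of sparse $L_1$ norms \cite{DT}, and on information-theoretic chaining \cite{AB,AAV}. Appendix \ref{appA} builds covers with an online learning algorithm, an idea found in \cite{Zhang}. A multilevel version has recently been applied to bounded orthonormal systems \cite{BIK}, and we claim no novelty for that device. The step specific to classification is in Appendix \ref{appB}, where the accuracy of the approximation at $x$ is matched to the margin $h(x)$.

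Constants $c,C$ may change from line to line. They depend only on $d$, and also on $\alpha,A$ when \eqref{margin} is assumed. We write $\mu g=\int g\,d\mu$ and $\|g\|_\mu^2=\mu g^2$. For the vector $\theta$ under discussion,
\[
\xi_\lambda=\phi_\lambda-\phi_\theta,\qquad D_\lambda=\|\ff_\lambda-\ff_\theta\|_\infty\le\|\lambda-\theta\|_1 .
\]

\section{Properties of the $\ell_1$-regularized solution}\label{sec2}

We first compare increments of the loss with the excess risk. Let $\bar f=(f\wedge1)\vee(-1)$.

\begin{lemma}\label{basic}
Let $f,g$ be bounded and $\xi(x,y)=\phi(yf(x))-\phi(yg(x))$. Then $|\xi|\le a|f-g|$, and
\begin{enumerate}
\item[(a)] $\EE[|\xi|\mid X]\ge\omega|f-g|$ and $\EE[\xi^2\mid X]\ge\omega(f-g)^2$;
\item[(b)] $P(h|\xi|)$ and $P(|\xi|-1/d)_+$ are both at most $\Delta(f)+\Delta(g)$;
\item[(c)] $\Delta(\bar f)\le\Delta(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\phi$ is $a$-Lipschitz, and $z\mapsto\phi(-z)-\phi(z)$ has slope at least one everywhere. Hence $\xi_\pm=|\xi(x,\pm1)|$ satisfy $\xi_++\xi_-\ge|f-g|$. Part (a) follows from $\eta\xi_+^k+(1-\eta)\xi_-^k\ge\omega(\xi_++\xi_-)^k$ for $k=1,2$.

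For the first bound in (b), it suffices to take $g=f_0$. The conditional risk $\eta\phi(z)+(1-\eta)\phi(-z)$ is convex in $z$. Its slopes are $(d-\eta)/d$ on $(-1,0)$ and $(1-d-\eta)/d$ on $(0,1)$, both at least $ah$ in absolute value. So the conditional excess risk is at least $ah|f-f_0|\ge h|\xi|$, unless $ff_0>1$. In that case $\xi\ge0$ for both labels, and the conditional excess risk equals $\EE[|\xi|\mid X]$.

Finally, $o_f=\phi(yf)-\phi(y\bar f)$ is nonnegative, which gives (c), and $Po_f\le\Delta(f)$. Since $0\le\phi(y\bar f)\le1/d$, we have $|\xi|\le1/d+o_f+o_g$. This completes (b).
\end{proof}

The next bound holds at all scales at once, without peeling.

\begin{lemma}\label{homog}
Fix $\theta$ and let
\begin{equation}\label{r}
r\ge6a\sqrt{2\log(2M)/n}+a\sqrt{2\log(1/\delta)/n}.
\end{equation}
With probability at least $1-\delta$, $(P-P_n)\xi_\lambda\le r\|\lambda-\theta\|_1$ for all $\lambda\in\RR^M$.
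\end{lemma}

\begin{proof}
Write $\lambda=\theta+\rho u$ with $\|u\|_1=1$, and put $v=-y\ff_u\in[-1,1]$. Then $\xi_\lambda/\rho$ is a combination, with weights $1$ and $a-1$, of the functions
\[
(v+z/\rho)_+-(z/\rho)_+=(v+k_\rho)_+-(k_\rho)_+,\qquad k_\rho=\overline{z/\rho},
\]
for $z=1-y\ff_\theta$ and $z=-y\ff_\theta$. The Rademacher average of the class $\{v\}$ is at most $\sqrt{2\log(2M)/n}$. Next, $k_\rho=\int_0^1\sgn(z)\one\{|z|>\rho x\}\,dx$. Ordering the sample by $|z|$ and using L\'evy's maximal inequality bounds the Rademacher average of $\{k_\rho:\rho>0\}$ by $n^{-1/2}$. Symmetrization and contraction \cite{LT} give
\[
\EE\sup_{\rho,u}(P-P_n)\xi_\lambda/\rho\le2a\{\sqrt{2\log(2M)/n}+2/\sqrt n\}\le6a\sqrt{2\log(2M)/n}.
\]
Since $|\xi_\lambda/\rho|\le a$, the bounded differences inequality finishes the proof.
\end{proof}

\begin{theorem}\label{thm1}
Let $S=S_7(\theta)<\infty$, let $r$ satisfy \eqref{r}, and let $t>0$ satisfy $\PP\{h<t\}\le1/(32S)$. If $\gamma:=56rS/t<1$, then with probability at least $1-\delta$,
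\[
\Delta(\hat\lambda)+\frac r2\|\hat\lambda-\theta\|_1\le\frac{1+\gamma}{1-\gamma}\,\Delta(\theta).
\]
Under \eqref{margin} one may take $\gamma=56(32A)^{1/\alpha}rS^{1+1/\alpha}$.
\end{theorem}

\begin{proof}
Put $u=\hat\lambda-\theta$. By \eqref{lasso} and Lemma \ref{homog},
\[
\Delta(\hat\lambda)+\tfrac r2\|u\|_1\le\Delta(\theta)+\tfrac72r\|u_I\|_1-\tfrac12r\|u_{I^c}\|_1.
\]
We are done unless $\|u_{I^c}\|_1<7\|u_I\|_1$. In that case $\|u\|_1\le8\|u_I\|_1$ and $\EE[\omega\ff_u^2]\ge\|u_I\|_1^2/S$. Lemma \ref{basic}, together with $|\ff_u|\le\|u\|_1$ and $\omega\le1/4$, gives
\[
\Delta(\hat\lambda)+\Delta(\theta)\ge\EE[h\omega|\ff_u|]\ge\frac t{\|u\|_1}\Bigl(\EE[\omega\ff_u^2]-\frac{\|u\|_1^2}4\PP\{h<t\}\Bigr)\ge\frac{t\|u_I\|_1}{16S}.
\]
Thus $\frac72r\|u_I\|_1\le\gamma\{\Delta(\hat\lambda)+\Delta(\theta)\}$. Substitute this in the first display and rearrange.
\end{proof}

The values of $r$ allowed in \cite{WY} satisfy \eqref{r}, so the case $\gamma\le1/2$ contains \eqref{WY}. If $f_0=\ff_\theta$, then $\hat\lambda=\theta$ exactly.

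\section{Empirical hinge risk minimizers over stable sets}\label{sec3}

To go beyond the range of Theorem \ref{thm1}, we drop the penalty and restrict the search to vectors at which the empirical loss is well conditioned. In this section the sample has size $2n$, and $P_n$ and $Q_n$ are the empirical measures of its two halves. Fix $0<\delta<1$ and put $L=C_0\log(2Mn/\delta)$, where $C_0$ is a large absolute constant. For $1\le B\le\infty$, let
\[
\Lambda_B=\{\lambda:\|\lambda\|_1\le n,\ \|\ff_\lambda\|_\infty\le B\}.
\]

\begin{definition}[Stable set]
Let $\mu$ be a finite measure on $\mathcal X\times\{-1,1\}$, $\Gamma\ge1$ and $\zeta>0$. The set $\Theta_\mu(\Gamma,B,\zeta)$ consists of all $\lambda\in\Lambda_B$ such that
\begin{equation}\label{stable}
\|\lambda-\lambda'\|_1^2\le\Gamma\bigl(\|\phi_\lambda-\phi_{\lambda'}\|_\mu^2+\zeta^2\bigr)
\end{equation}
for every $\lambda'\in\Lambda_B$ with $\|\lambda'\|_1\le\|\lambda\|_1$.
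\end{definition}

The key property is that \emph{any two} members of a stable set satisfy \eqref{stable}, because one of them has the smaller $\ell_1$ norm. The set contains $0$ and increases with $\Gamma$ and with $\mu$. It is also compact: at a nonzero limit point, test against $x\lambda'$ and let $x\uparrow1$. Let $\hat\lambda(\Gamma,B,\zeta)$ minimize $P_n\phi_\lambda$ over $\Theta_{P_n}(\Gamma,B,\zeta)$.

We choose among these minimizers by pairwise tests on the second half of the sample, in the spirit of \cite{Birge}. Given an incumbent $f$ and a challenger $g$, let $\xi=\phi(yf)-\phi(yg)$ and $D=\|f-g\|_\infty$. The challenger replaces the incumbent if
\[
Q_n\xi>T:=C_1\Bigl\{\frac{DL}n\Bigl(Q_n|\xi|+\frac{DL}n\Bigr)\Bigr\}^{1/2},
\]
where $C_1$ is a large constant. The procedure starts from $f=0$ and has two rounds.
\begin{enumerate}
\item Present $\ff_{\hat\lambda(\Gamma,\infty,2^{-n})}$ for $\Gamma=1,2,4,\ldots\le n$, in this order.
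\item Replace the incumbent $f$ by $\bar f$. Then present $\bar\ff_{\hat\lambda(\Gamma,B,\zeta)}$, in any order, for all powers of two with $1\le\Gamma,B\le2n$ and $2^{-n}\le\zeta\le4n$.
\end{enumerate}
Call the final incumbent $\hat f$. It depends only on the data, the dictionary, $d$ and $\delta$. The second round matters only when $n$ is within a factor of order $\log S$ of $SL$.

\begin{theorem}\label{main}
There are constants $c_2,C_2,C$, depending only on $d$, with the following property. Let $\|\theta\|_1\le n$, $S=S_1(\theta)<\infty$ and $0<\eps\le1$, and put
\[
t=\frac{C_2}\eps\sqrt{\frac{SL}n},\qquad m=\EE\exp\{-h(X)^2/t^2\}.
\]
With probability at least $1-\delta$,
\[
\Delta(\hat f)\le(1+\eps)\Delta(\theta)+C(b\,t\,m+2^{-n}),\qquad
b=\begin{cases}0&\text{if }m\le c_2/S,\\ 1&\text{if }e^{-1/t^2}\le c_2/S<m,\\ 1\vee\|\ff_\theta\|_\infty&\text{otherwise.}\end{cases}
\]
\end{theorem}

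\begin{proof}
Note that $m\ge e^{-1/(4t^2)}\ge e^{-1/t^2}$. We call the three cases in the definition of $b$ (i), (ii) and (iii). The events used below fail with total probability at most $Cn^6e^{-L}\le\delta$.

\emph{The tests.} Condition on the first half of the sample. Apply Bernstein's inequality to $\xi$ and $|\xi|$ for every pair among $0$, the candidates and their clipped versions. It shows that $Q_n|\xi|+DL/n$ and $P|\xi|+DL/n$ agree up to a constant factor, and that for large $C_1$,
\begin{equation}\label{test}
|(Q_n-P)\xi|\le T\le C\Bigl\{\frac{DL}n\Bigl(P|\xi|+\frac{DL}n\Bigr)\Bigr\}^{1/2}.
\end{equation}
With Lemma \ref{basic}(c), this shows that the risk of the incumbent never increases. Moreover, an incumbent $f$ that survives a challenge by $g$ satisfies $\Delta(f)\le\Delta(g)+2T$. In particular $\Delta(\hat f)\le\Delta(0)\le1$. If $t>1$, then $m\ge e^{-1/4}$ and $b\ge1$, and the theorem follows. Assume from now on that $t\le1$.

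\emph{The vector $\theta$ is stable.} In cases (i) and (ii), take $B=\infty$ and $\zeta=2^{-n}$. In case (iii), take powers of two $B\in[b,2b)$ and $\zeta\in[Be^{-2/t^2},2Be^{-2/t^2})$. Then $2^{-n}\le\zeta\le4b\,tm$, because $2/t^2\le n\log2$ and $e^{-1/t^2}\le t\wedge m$.

Let $\lambda\in\Lambda_B$ with $\|\lambda\|_1\le\|\theta\|_1$, and put $u=\lambda-\theta$. Then $\|u_{I^c}\|_1\le\|u_I\|_1$, so $\|u\|_1^2\le4S\,P\xi_\lambda^2$ by Lemma \ref{basic}(a). If $\|u\|_1\ge2^{-n}$, Proposition \ref{isometry} with $q=4/t^2$ gives
\[
\|u\|_1^2\le CS\bigl(P_n\xi_\lambda^2+e^{-4/t^2}D_\lambda^2\bigr)+CC_2^{-2}\|u\|_1^2.
\]
The last term is absorbed by the left side when $C_2$ is large. In cases (i) and (ii), the term with $D_\lambda$ is absorbed as well when $c_2$ is small. In case (iii), $e^{-4/t^2}D_\lambda^2\le4\zeta^2$. If $\|u\|_1<2^{-n}$, then \eqref{stable} is trivial. Hence
\[
\theta\in\hat\Theta:=\Theta_{P_n}(\Gamma,B,\zeta)
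\]
for a power of two $\Gamma\in[C_3S,2C_3S)$, where $C_3$ does not depend on $c_2$ or $C_2$. Put $\beta=\sqrt{\Gamma L/n}$. Then $\beta/t\le C\eps/C_2$, and $\Gamma\le n$ for large $C_2$.

\emph{The minimizer over $\hat\Theta$.} Define
\[
U(\lambda)=|(P-P_n)\xi_\lambda|+\beta P|\xi_\lambda|+\beta D_\lambda/\Gamma .
\]
By Proposition \ref{deviation}, every $\lambda\in\hat\Theta$ satisfies
\[
U(\lambda)\le C\Bigl\{\frac\beta t\bigl(\Delta(\lambda)+\Delta(\theta)\bigr)+\beta(D_\lambda\wedge1)m+\beta D_\lambda e^{-1/t^2}+\zeta\Bigr\}.
\]
Consider the two middle terms. In case (i), for small $c_2$, both are absorbed by the term $\beta D_\lambda/\Gamma$ on the left. In case (ii) the second is absorbed and the first is at most $tm$. In case (iii), $D_\lambda\le4b$ and their sum is at most $5b\,tm$. With $\mathcal R=b\,tm+2^{-n}$ and $\eps'=C\eps/C_2$, we obtain
\begin{equation}\label{U}
U(\lambda)\le\eps'\{\Delta(\lambda)+\Delta(\theta)\}+C\mathcal R\qquad\text{for all }\lambda\in\hat\Theta.
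\end{equation}
The candidate $\lambda^*=\hat\lambda(\Gamma,B,\zeta)$ has $P_n\xi_{\lambda^*}\le0$, so $\Delta(\lambda^*)\le\Delta(\theta)+U(\lambda^*)$. Therefore
\[
\Delta(\lambda^*)\le(1+4\eps')\Delta(\theta)+C\mathcal R .
\]

\emph{The selection.} If $\lambda^*$ wins its challenge, we are done, so suppose it loses. In cases (i) and (ii), it meets in the first round an incumbent $\ff_{\lambda^\circ}$ with $\lambda^\circ\in\hat\Theta$, since the stable sets are nested. By \eqref{test},
\[
T\le C\beta(P|\xi|+D/\Gamma)\le C\{U(\lambda^\circ)+U(\lambda^*)\}.
\]
Combining $\Delta(\lambda^\circ)\le\Delta(\lambda^*)+2T$ with \eqref{U} gives $\Delta(\lambda^\circ)\le(1+C\eps')\Delta(\theta)+C\mathcal R$. It remains to take $C_2$ large.

In case (iii), the challenge is in the second round, where $D\le2$. Thus $T\le C\sqrt{L/n}\le Ct/\sqrt S$. Since $m\ge e^{-1/(4t^2)}>(c_2/S)^{1/4}$, we get $T\le Ctm$, and the conclusion follows again.
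\end{proof}

Theorem \ref{main} needs no margin condition, and its assumptions on $\theta$ are weaker than those of \eqref{WY}. Under \eqref{margin}, $m=\int_0^\infty\PP\{h\le t\sqrt x\}e^{-x}dx\le Ct^\alpha$. If $h\ge h_0$, then $m\le e^{-h_0^2/t^2}$. This gives the following form of the result.

\begin{corollary}\label{cor}
Under \eqref{margin} and the assumptions of Theorem \ref{main}, with probability at least $1-\delta$,
\[
\Delta R_\ell(\hat f)\le\Delta(\hat f)\le(1+\eps)\Delta(\theta)+Cb\Bigl(\frac{SL}{\eps^2n}\Bigr)^{\frac{1+\alpha}2}+C2^{-n}.
\]
Here $b\le1$ if $\eps^2n\ge CSL\log S$, and $b=0$ if $\eps^2n\ge CS^{1+2/\alpha}L$. If instead of \eqref{margin} we have $h\ge h_0>0$, then $b=0$ in Theorem \ref{main} as soon as $\eps^2nh_0^2\ge CSL\log S$.
\end{corollary}

\section{Lower bounds}\label{sec4}

Here $n$ is again the whole sample size. If $d<1/2$, put $t_0=\frac12\min(d,1-2d)$ and $\iota=1$. If $d=1/2$, put $t_0=1/4$ and $\iota=2$. Condition \eqref{margin} is taken with $A=t_0^{-\alpha}$. All our examples have $d/2\le\eta\le1-d/2$, so that $\omega\ge d/4$. Assouad's and Fano's lemmas are used in their standard forms \cite{Tsy}.

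We first take $X$ uniform on $\mathbb F_2^{\log_2M}$, with the $M$ Walsh characters as the dictionary. For $E\subset V\subset\mathcal X$ and $0<t\le t_0$, define
\begin{equation}\label{walsh}
\eta=1-d-t\ \text{ on }E,\qquad \eta=1-d+t\ \text{ on }V\setminus E,\qquad \eta=1-d+t_0\ \text{ off }V.
\end{equation}
Then $f_0=1-\iota\one_E$, and \eqref{margin} holds if $\PP(V)\le(t/t_0)^\alpha$. If $E$ is a union of cosets of a subspace of index $s$, then $f_0=\ff_\theta$ for some $\theta$ with at most $s$ nonzero entries. By orthonormality, $S_7(\theta)\le4s/d$. The use of all subspaces in part (c) below follows \cite{BLLMR}.

\begin{theorem}\label{lower1}
Let $s\ge C$ and $M\ge s^2$ be powers of two. For every estimator $\tilde f$ and each item below, there is a distribution \eqref{walsh} with $\Delta(\theta)=0$ and $S_7(\theta)\le4s/d$ that has the stated property.
\begin{enumerate}
\item[(a)] If $s\le n\le cs^{1+2/\alpha}$: \eqref{margin} holds and $\EE\Delta R_\ell(\tilde f)\ge c(s/n)^{(1+\alpha)/2}$.
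\item[(b)] If $n\le cs^{1+2/\alpha}\log M$: \eqref{margin} holds and $\PP\{\Delta R_\ell(\tilde f)\ge cs^{-1-1/\alpha}\}\ge1/2$.
\item[(c)] If $0<h_0\le t_0$ and $nh_0^2\le cs\log s\log M$: $h\ge h_0$ and $\PP\{\Delta R_\ell(\tilde f)\ge h_0/(2s)\}\ge1/2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\tilde E=\{\tilde f\le\tau\}$. Comparing the costs of the three decisions gives $\Delta R_\ell(\tilde f)\ge t\,\PP(\tilde E\triangle E)$. For fixed $V$ and $t$, the Kullback divergence between the samples under $E$ and $E'$ is at most $Cnt^2\PP(E\triangle E')$.

For (a), let $j=\lfloor s(c's/n)^{\alpha/2}\rfloor\in[1,s]$ with $c'$ small, and let $t=t_0(j/s)^{1/\alpha}$. Let $V$ consist of $j$ cosets of a subspace of index $s$, and let $E$ range over the unions of these cosets. Since $nt^2/s\le c'$, Assouad's lemma gives the bound $ctj/s$.

For (b), let $V$ be a subspace of index $s/2$ and $t=t_0(2/s)^{1/\alpha}$. Let $E$ range over the $2M/s-1\ge\sqrt M$ hyperplanes of $V$. For (c), let $V=\mathcal X$ and $t=h_0$. Let $E$ range over all subspaces of index $s$, of which there are at least $s^{\log_2(M/s)}$. In both cases $1/s\le\PP(E\triangle E')\le2/s$ for $E\ne E'$. Fano's lemma gives $\PP(\tilde E\triangle E)\ge1/(2s)$ with probability at least $1/2$.
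\end{proof}

So, whatever the leading constant, the exponent in Corollary \ref{cor} is optimal. Both thresholds for $b=0$ are optimal too, with their logarithms, whenever $L\asymp\log M$. The next result shows that for small $\eps$, the logarithm in the remainder is needed throughout the range.

\begin{theorem}\label{lower2}
There is an absolute constant $\eps_0>0$ with the following property. Let $S\ge C$, $M\ge S^2$ and $S\log M\le n\le cS^{1+2/\alpha}\log M$. There is a dictionary of $M+1$ functions such that, for every estimator $\tilde f$, some distribution satisfying \eqref{margin} and some $\theta$ with $\|\theta\|_1\le n$, $\|\ff_\theta\|_\infty\le1$ and $S_1(\theta)\le CS$ give
\[
\EE\Delta(\tilde f)\ge(1+\eps_0)\Delta(\theta)+c\,(S\log M/n)^{(1+\alpha)/2}.
\]
\end{theorem}

\begin{proof}
Let $k$ be the largest odd integer not exceeding $S(c'S\log M/n)^{\alpha/2}$, where $c'$ is small. Put $p=k/S\le1/2$, $t=t_0p^{1/\alpha}$ and $N=\lceil C_4k\log M\rceil$. Let $X$ equal $0$ with probability $1-p$, and otherwise be uniform on $[N]=\{1,\dots,N\}$. Write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the normalized inner product and norm on $[N]$.

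\emph{The dictionary.} Take $g_0=\one_{\{0\}}$, $g_1=\one_{[N]}$, and functions $g_2,\dots,g_M$ that vanish at $0$ and are independent random signs on $[N]$. By \cite{MPT}, for a large absolute $C_4$, with probability at least $1-2e^{-cN}$,
\begin{equation}\label{mpt}
\Bigl\|\sum_{j=1}^Mv_jg_j\Bigr\|\ge\frac{\|v\|_2}2\qquad\text{whenever }\|v\|_1\le6\sqrt k\,\|v\|_2 .
\end{equation}
The cited result concerns matrices of independent signs. Multiplying each row by its first entry gives the present form.

For a $k$-set $J\subset\{2,\dots,M\}$, let $g_J=k^{-1/2}\sum_{j\in J}g_j$ and $e_J=\sgn g_J$. Let $K$ be a large absolute constant, and put $\rho=1/(8K)$, $\gamma=\rho^2/4$ and $c_1=c\gamma^2$ with $c$ small and absolute. A random $k$-set meets a given one in more than $\gamma k$ points with probability at most $2^k(k/(M-1))^{\gamma k}\le M^{-\gamma k/4}$. So a greedy choice gives $\lceil e^{c_1N}\rceil$ sets with pairwise intersections at most $\gamma k$.

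For two such sets, $\EE[e_J(i)e_{J'}(i)]$ is the Fourier weight of the majority function on the subsets of $J\cap J'$. This is at most $\gamma$, since majority is odd and symmetric. Also $\EE|g_J(i)|\ge1/\sqrt3$. By sub-Gaussian concentration and a union bound, with probability at least $1-e^{-c_1N}$, we have \eqref{mpt} and
\[
\langle e_J,e_{J'}\rangle\le2\gamma,\qquad\langle g_J,e_J\rangle\ge1/2\qquad\text{for all }J\neq J'.
\]
Each $J$ satisfies $\|g_J\|_\infty\le K$ with probability at least $(1-2e^{-K^2/2})^N\ge e^{-c_1N/2}$, because $c_1\asymp K^{-4}$. By averaging, some dictionary has all these properties for a subfamily $\mathcal J$ with $|\mathcal J|\ge e^{c_1N/2}-1$. Fix this dictionary.

\emph{The distributions.} For $J\in\mathcal J$, let $\eta=1-d+te_J$ on $[N]$ and $\eta(0)=1-d+t_0$. Then \eqref{margin} holds. Define $\theta$ by
\[
\ff_\theta=g_0+(1-\iota/2)g_1+(\iota/2)g_J/K.
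\]
If $u=(u_0,v)$ has $\|u_{I^c}\|_1\le\|u_I\|_1$, then $\|v\|_1\le3\sqrt k\|v\|_2+|u_0|$. So either \eqref{mpt} applies to $v$, or $|u_0|\ge\|v\|_2$. In both cases $\EE\ff_u^2\ge p\|u\|_2^2/4$, whence $S_1(\theta)\le48S/d$.

Projecting $\tilde f$ onto $[1-\iota,1]$ does not increase its risk. We may therefore write $\tilde f=1-\iota/2+(\iota/2)\tilde v$ on $[N]$, with $|\tilde v|\le1$. With $\Delta_0=\iota tp/(2d)$, the slopes found in Lemma \ref{basic} give
\[
\Delta(\tilde f)\ge\Delta_0(1-\langle\tilde v,e_J\rangle),\qquad\Delta(\theta)\le\Delta_0(1-4\rho).
\]
If $l$ members of $\mathcal J$ have $\langle\tilde v,e_J\rangle\ge\rho$, then $l^2\rho^2\le l+2\gamma l^2$, so $l\le2/\rho^2$. For $J$ uniform on $\mathcal J$, the mutual information with the sample is at most $Cnt^2p\le Cc'N$. Fano's inequality for lists gives
\[
\PP\{\langle\tilde v,e_J\rangle\ge\rho\}\le\frac{Cc'N+\log2}{\log(|\mathcal J|\rho^2/2)}\le\rho
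\]
for small $c'$ and large $S$. Hence, for some $J$,
\[
\EE\Delta(\tilde f)\ge\Delta_0(1-2\rho)\ge(1+\rho)\Delta(\theta)+\rho\Delta_0 .
\]
Since $\Delta_0\ge cp^{1+1/\alpha}$, the theorem follows with $\eps_0=\rho$.
\end{proof}

Finally, we show that a change of estimator was necessary in Section \ref{sec3}.

\begin{prop}\label{barrier}
Let $s$ and $M$ be powers of two with $C\le s\le n\le cs^{2+2/\alpha}$ and $M\ge10n^2$. In \eqref{walsh}, let $E=V$ be a subspace of index $s$ and $t=t_0s^{-1/\alpha}$. Then \eqref{margin} holds and $\Delta(\theta)=0$. With probability at least $1/2$, for every $r\ge0$, every solution of \eqref{lasso} has $\Delta(\hat\lambda)\ge ct/(M\sqrt n)$.
\end{prop}

\begin{proof}
Define $u$ by $\ff_u=\one_E$. Its coefficients equal $1/s$ on the annihilator of $E$, so $\|\theta+u\|_1=\|\theta\|_1-(1-2/s)$. Let $J=\{i:Y_if_0(X_i)\le0\}$. By the birthday bound and Chebyshev's inequality, with probability at least $1/2$ the $X_i$ are distinct, $|J|\ge dn/4$, and $P_n\xi_{\theta+u}\le C\{t/s+(ns)^{-1/2}\}$.

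Let $F$ be the criterion in \eqref{lasso} and put $r_0=\sqrt{d/n}/8$. If $r>r_0$, the conditions on $s$ and $n$ give $F(\theta+u)\le F(\theta)-r/2$. If $r\le r_0$, define $v$ by $\ff_v=\sum_{i\in J}Y_i\one_{\{X_i\}}$. Parseval's identity gives $\|v\|_1\le\sqrt{|J|}$, and so
\[
F(\theta+v)\le F(\theta)-|J|/n+2r\sqrt{|J|}\le F(\theta)-d/8.
\]
Since $F$ is $(a+2r)$-Lipschitz for the $\ell_1$ norm, in both cases $\|\hat\lambda-\theta\|_1\ge c/\sqrt n$. By Lemma \ref{basic}, $\Delta(\hat\lambda)\ge ct\,\EE|\ff_{\hat\lambda-\theta}|\ge ct\|\hat\lambda-\theta\|_1/M$.
\end{proof}

For $M\asymp n^2$ and $Cs^{1+2/\alpha}\log s\le n\le cs^{2+2/\alpha}$, the excess risk of \eqref{lasso} is thus at least a fixed negative power of $n$, however it is tuned. That of $\hat f$ is exponentially small.

\appendix

\section{Connection between empirical and population $L_2$ norms}\label{appA}

In both appendices, $L\ge\log(4M+2)$, and $P_n'$ is the empirical measure of an independent sample $Z_1',\dots,Z_n'$.

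\begin{prop}\label{isometry}
Fix $\theta$ and $q\ge1$. With probability at least $1-Cn^3e^{-L}$, every $\lambda$ with $2^{-n}\le\|\lambda-\theta\|_1\le2n$ satisfies
\begin{equation}\label{iso}
P\xi_\lambda^2\le C\Bigl(P_n\xi_\lambda^2+\frac{qL}n\|\lambda-\theta\|_1^2+e^{-q}D_\lambda^2\Bigr).
\end{equation}
\end{prop}

\begin{proof}
If $\lambda$ violates \eqref{iso} with a large $C$, then $P_n'\xi_\lambda^2\ge P\xi_\lambda^2/2$ with conditional probability at least $1/2$, by Chebyshev's inequality. So it suffices to prove \eqref{iso} with $P_n'$ in place of $P$. Condition on the $2n$ points, and swap the members of each pair $(Z_i,Z_i')$ independently with probability $1/2$.

Put $u=\lambda-\theta$, let $R\in[\|u\|_1,2\|u\|_1)$ be a power of two, and set $\rho_k=2^{-k}R$. We may assume that $D_\lambda>R/\sqrt n$, since otherwise the claim is trivial. Let $k_1$ be the last index with $\rho_k\ge D_\lambda$, and $k_2$ the first with $\rho_k\le R/\sqrt n$.

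List the functions $\pm f_j$ as $\tilde f_1,\dots,\tilde f_{2M}$. For a probability vector $\pi$, put $g_\pi=R\sum_j\pi_j\tilde f_j$. Then $\ff_u=g_{\pi^*}$ for some $\pi^*$. Start from the uniform $\pi$ and run through the levels $k=k_1,\dots,k_2$. At level $k$, as long as one of the $2n$ points $x$ has $\pm(\ff_u-g_\pi)(x)>\rho_k$, multiply each $\pi_j$ by $\exp\{\pm2^{-k}\tilde f_j(x)\}$ and renormalize. By Hoeffding's lemma, each update lowers the Kullback divergence of $\pi^*$ from $\pi$ by at least $4^{-k}/2$. The numbers $N_k$ of updates therefore satisfy
\begin{equation}\label{budget}
\sum_kN_k\rho_k^2\le2R^2\log(2M).
\end{equation}

The function $g_k$ reached at the end of level $k$ is within $\rho_k$ of $\ff_u$ at all $2n$ points. Let $J_k$ be the set of points at which $|\phi(y(\ff_\theta+g_k))-\phi_\theta|>2a\rho_k$. Then
\[
\{|\xi_\lambda|>3a\rho_k\}\subset J_k\subset\{|\xi_\lambda|>a\rho_k\}.
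\]
The set $J_k$ is determined by $(R,k_1,k)$ and, for each level $l\le k$, the vector $\nu\in\mathbb N_0^{4n}$ that counts how often each signed point was used. These vectors satisfy
\[
\sum_\nu e^{-q\|\nu\|_1}=(1-e^{-q})^{-4n}\le\exp(8ne^{-q}).
\]

Let a fixed set of points have $n_1$ members in the first sample and $n_2$ in the second. Under the random swaps, $\EE\exp(n_2/2-2n_1)\le1$. Take a weighted union bound over the count vectors and over the at most $Cn^3$ triples $(R,k_1,k)$. With probability at least $1-Cn^3e^{-L}$, for all $\lambda$ and $k$,
\[
P_n'\{|\xi_\lambda|>3a\rho_k\}\le4P_n\{|\xi_\lambda|>a\rho_k\}+\frac2n\Bigl(L+\sum_{l=k_1}^k(qN_l+8ne^{-q})\Bigr).
\]
Multiply by $\rho_k^2$ and sum over $k_1\le k\le k_2$. Since $|\xi_\lambda|\le a\rho_{k_1}$, the left side dominates $cP_n'\xi_\lambda^2-CR^2/n$. On the right, use $\sum_{k\ge l}\rho_k^2\le2\rho_l^2$, then \eqref{budget} and $\rho_{k_1}<2D_\lambda$. This gives the claim.
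\end{proof}

\section{A maximal inequality weighted by the margin}\label{appB}

Fix $\theta\in\Lambda_B$, $\Gamma\ge1$, $\zeta\ge2^{-n}$ and $t$ with $\beta:=\sqrt{\Gamma L/n}\le t\le1$. Define
\[
w=e^{-h^2/t^2},\qquad\psi(\xi)=h|\xi|+(|\xi|-1/d)_+,
\]
and, for a measure $\nu$,
\[
H_\lambda(\nu)=\frac\beta t\,\nu\psi(\xi_\lambda)+\beta(D_\lambda\wedge1)\,\nu w+\beta D_\lambda e^{-1/t^2}+\zeta .
\]
Treating $h\ge t$ and $h<t$ separately gives the pointwise bound
\begin{equation}\label{point}
|\xi_\lambda|\le\psi(\xi_\lambda)/t+C(D_\lambda\wedge1)w .
\end{equation}

\begin{lemma}\label{chain}
Let $\mu$ be a fixed measure of total mass $2$, and suppose that $\theta\in\Theta:=\Theta_\mu(\Gamma,B,\zeta)$. Let $G_\lambda=n^{-1}\sum_i\sigma_ig_i(\lambda)$, where the $\sigma_i$ are independent random signs, $g_i(\theta)=0$ and
\[
n^{-1}\sum_i\{g_i(\lambda)-g_i(\lambda')\}^2\le\|\xi_\lambda-\xi_{\lambda'}\|_\mu^2 .
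\]
With probability at least $1-3ne^{-L}$, $G_\lambda\le CH_\lambda(\mu)$ for all $\lambda\in\Theta$.
\end{lemma}

\begin{proof}
The claim is trivial when $D_\lambda\le\zeta$. The remaining vectors lie in at most $3n$ shells $D/2<D_\lambda\le D$, with $D=2^j\zeta$ and $j\ge1$. Fix a shell, and suppose that the bound fails in it on a set of sign vectors of probability greater than $e^{-L}$. For each of these sign vectors choose a violating $U=U(\sigma)$. Let $\EE_*$ denote expectation given this event, including the extra randomness introduced below. We obtain a contradiction by showing that $\EE_*G_U\le C\EE_*H_U(\mu)$.

\emph{The chain.} Put $\rho_k=2^{-k}D$, and let $K$ be the first index with $\rho_K<\zeta$. Set $\lambda_0=\theta$. Given $\sigma$ and the previous steps, let
\[
N_k=1+\lfloor\|U-\lambda_k\|_1^2/\rho_k^2\rfloor .
\]
Draw a word $W_k$ of $N_k$ independent letters $V_i$ from the alphabet formed by $0$ and the signed coordinate vectors, with mean $(U-\lambda_k)/(\rho_k\sqrt{N_k})$. This is possible because the mean has $\ell_1$ norm at most one. The vector
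\[
\tilde\lambda=\lambda_k+\rho_kN_k^{-1/2}\sum_iV_i
\]
is a function of $W=(W_0,\dots,W_k)$. By Hoeffding's inequality, at each fixed point the error $\Xi=|\xi_{\tilde\lambda}-\xi_U|$ exceeds $a\rho_kx$ with conditional probability at most $2e^{-x^2/2}$.

Let $\lambda_{k+1}$ minimize $\EE_*[\|\xi_U-\xi_\lambda\|_\mu^2\mid W]$ over $\lambda$ in the finite range of $U$. Thus $\lambda_{k+1}$ is a function of $W$ and belongs to $\Theta$. Put $v_k^2=\EE_*\|\xi_U-\xi_{\lambda_k}\|_\mu^2$. The minimum is at most the average over a conditionally independent copy of $U$, which is twice the conditional variance. Hence
\begin{equation}\label{medoid}
v_{k+1}^2\le2\EE_*\|\xi_U-g\|_\mu^2\qquad\text{for every function $g$ determined by }W.
\end{equation}

\emph{The errors.} Taking $g=\xi_{\tilde\lambda}$ shows that $v_{k+1}\le C\rho_k$, and so $v_K\le C\zeta$. For a finer bound, define the function
\[
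q_k=1+h^2/t^2\ \text{ if }\rho_k\le1,\qquad q_k=1+1/t^2\ \text{ if }\rho_k>1 .
\]
Put $\vartheta=2a\rho_k\sqrt{q_k}$ and take $g=\xi_{\tilde\lambda}\one\{|\xi_{\tilde\lambda}|>2\vartheta\}$. If $\Xi\le\vartheta$, then $|\xi_U-g|\le3(|\xi_U|\wedge\vartheta)$. Otherwise $|\xi_U-g|\le3\Xi$. By \eqref{medoid} and the tail bound for $\Xi$,
\begin{equation}\label{errors}
v_{k+1}^2\le C\EE_*\mu\bigl[\xi_U^2\wedge(q_k\rho_k^2)+\rho_k^2e^{-q_k}\bigr].
\end{equation}
Since $|\xi_U|\le a\rho_0$, the right side for $k=0$ also bounds $v_0^2$.

\emph{The links.} For each possible value $\mathbf w$ of $W$, let
\[
X_{\mathbf w}=\sqrt n\,(G_{\lambda_{k+1}}-G_{\lambda_k})/\|\xi_{\lambda_{k+1}}-\xi_{\lambda_k}\|_\mu\qquad(0/0=0).
\]
Under the unconditioned law of $\sigma$, $\EE\exp(X_{\mathbf w}^2/4)\le\sqrt2$. The weights $\pi(\mathbf w)=(4M+2)^{-(N_0+\dots+N_k)}$ sum to at most one. Therefore $\EE_*[\pi(W)\exp(X_W^2/4)]\le\sqrt2e^L$, and Jensen's inequality gives $\EE_*X_W^2\le CL\sum_{l\le k}\EE_*N_l$. By the Cauchy--Schwarz inequality,
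\[
\EE_*(G_{\lambda_{k+1}}-G_{\lambda_k})\le C\beta\Bigl\{\frac{v_k^2+v_{k+1}^2}{\rho_k}+\frac{\rho_k}\Gamma\sum_{l\le k}\EE_*N_l\Bigr\}.
\]
Applied to $U$ and $\lambda_l$, inequality \eqref{stable} gives $\EE_*N_l\le1+\Gamma(v_l^2+\zeta^2)/\rho_l^2$. Applied to $U$ and $\theta$, it gives $D/\Gamma\le4(v_0^2+\zeta^2)/\rho_0$. Sum over $k<K$, using $\sum_{k\ge l}\rho_k\le2\rho_l$ and $\sum_{l<K}\zeta^2/\rho_l\le2\zeta$. The last link satisfies $\EE_*(G_U-G_{\lambda_K})\le v_K$. With \eqref{errors}, we arrive at
\[
\EE_*G_U\le C\beta\sum_{k\le K}\frac{v_k^2}{\rho_k}+C\zeta
\le C\beta\,\EE_*\mu\sum_{k\ge0}\Bigl[\frac{\xi_U^2}{\rho_k}\wedge(q_k\rho_k)+\rho_ke^{-q_k}\Bigr]+C\zeta .
\]

\emph{The sum.} We bound the last sum pointwise. First, $\sum_k\rho_ke^{-q_k}\le2(D\wedge1)w+2De^{-1/t^2}$. Next, for fixed $q$ we have $\sum_k(\xi^2/\rho_k)\wedge(q\rho_k)\le4\sqrt q\,|\xi|$. So the minima at the levels $\rho_k\le1$ contribute at most $4(1+h/t)|\xi_U|$. Those at the levels $\rho_k>1$ contribute at most $2\xi_U^2\le4|\xi_U|/d$ if $|\xi_U|\le2/d$, and at most $C(|\xi_U|-1/d)_+/t$ otherwise. By \eqref{point} and $D<2D_U$, we conclude that $\EE_*G_U\le C\EE_*H_U(\mu)$.
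\end{proof}

\begin{prop}\label{deviation}
Suppose that $\beta/t$ is at most a small constant $c$, and put $\hat\Theta=\Theta_{P_n}(\Gamma,B,\zeta)$ and $m=Pw$. With probability at least $1-Cne^{-L}$, if $\theta\in\hat\Theta$, then every $\lambda\in\hat\Theta$ satisfies
\[
|(P-P_n)\xi_\lambda|+\beta P|\xi_\lambda|+\frac{\beta D_\lambda}\Gamma\le C\Bigl\{\frac\beta t\bigl(\Delta(\lambda)+\Delta(\theta)\bigr)+\beta(D_\lambda\wedge1)m+\beta D_\lambda e^{-1/t^2}+\zeta\Bigr\}.
\]
\end{prop}

\begin{proof}
By Lemma \ref{basic}(b), it suffices to bound the left side by $CH_\lambda(P)$. For $\lambda,\theta\in\hat\Theta$, inequality \eqref{stable} gives $D_\lambda^2\le\Gamma(aD_\lambda P_n|\xi_\lambda|+\zeta^2)$, and hence $D_\lambda/\Gamma\le aP_n|\xi_\lambda|+\zeta$. With \eqref{point},
\begin{equation}\label{two}
\beta P|\xi_\lambda|\le CH_\lambda(P),\qquad\beta D_\lambda/\Gamma\le CH_\lambda(P_n).
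\end{equation}

Let $g_\lambda$ be either $\xi_\lambda$ or $\psi(\xi_\lambda)$. Both are $2$-Lipschitz functions of $\xi_\lambda$ that vanish at $0$. We claim that with probability at least $1-Cne^{-L}$, if $\theta\in\hat\Theta$, then
\begin{equation}\label{claim}
|(P-P_n)g_\lambda|\le C\{H_\lambda(P)+H_\lambda(P_n)\}\qquad\text{for all }\lambda\in\hat\Theta.
\end{equation}
Suppose that $\theta\in\hat\Theta$ and that $\lambda$ violates \eqref{claim} with a large $C$. By Markov's and Chebyshev's inequalities, with conditional probability at least $1/2$ we have $H_\lambda(P_n')\le4H_\lambda(P)$ and
\[
|(P_n'-P)g_\lambda|\le4\{aD_\lambda P|\xi_\lambda|/n\}^{1/2}\le C\beta\bigl(P|\xi_\lambda|+D_\lambda/\Gamma\bigr).
\]
Put $\mu=P_n+P_n'$. By \eqref{two}, $|(P_n-P_n')g_\lambda|$ then exceeds a large multiple of $H_\lambda(\mu)$. Moreover $\lambda,\theta\in\Theta_\mu(\Gamma,B,\zeta)$, because $\mu\ge P_n$. Swapping $Z_i$ and $Z_i'$ does not change $\mu$. So Lemma \ref{chain} applies, conditionally on the pairs, with $g_i(\lambda)=\pm\{g_\lambda(Z_i)-g_\lambda(Z_i')\}/3$. This proves \eqref{claim}.

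By Chernoff's bound, $P_nw\le2m+L/n$ with probability at least $1-e^{-L}$. Also $\beta D_\lambda L/n=\beta^3D_\lambda/\Gamma\le C\beta^2H_\lambda(P_n)$ by \eqref{two}. Combining these with \eqref{claim} for $\psi(\xi_\lambda)$ gives
\[
H_\lambda(P_n)\le CH_\lambda(P)+C(\beta/t+\beta^2)H_\lambda(P_n).
\]
For small $c$, it follows that $H_\lambda(P_n)\le CH_\lambda(P)$. Now \eqref{two} and \eqref{claim} for $\xi_\lambda$ complete the proof.
\end{proof}

\end{document}
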